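# The contact manifolds $Y^{p,q}$ are pairwise non-contactomorphic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Boyer and Pati asserts that the contact structures $Y^{p,q}$ and $Y^{p',q'}$ on $S^2\times S^3$ are equivalent if and only if $p=p'$. We show that the "if" part is false: they are equivalent only when $(p,q)=(p',q')$. This also gives a short proof of the "only if" part. The proof uses no contact homology or Floer theory. It consists of two applications of the associativity of the quantum product on a closed symplectic 6-manifold, followed by linear algebra.

## 1. Introduction

Let $p_1,\dots,p_4$ be positive integers with $\gcd(p_1p_2,p_3p_4)=1$. Let $\mathcal D_{p_1,p_2,p_3,p_4}$ be the contact reduction of the standard $S^7$ by the circle acting with weights $(p_1,p_2,-p_3,-p_4)$. For coprime $0<q<p$, the contact manifold underlying the Sasaki–Einstein space of [GMSW] is
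$$Y^{p,q}=\mathcal D_{p-q,\,p+q,\,p,\,p}.$$
Together with $Y^{1,0}=\mathcal D_{1,1,1,1}$, these are all the $\mathcal D_{p_1,p_2,l,l}$ with $p_1+p_2=2l$, that is, with $c_1=0$.

### Previous results

Boyer and Pati [BP, Theorem 3] state that $Y^{p,q}\cong Y^{p',q'}$ if and only if $p=p'$; see also [Bo]. They prove the "only if" part with Morse–Bott contact homology, under a transversality assumption. Abreu and Macarini [AM1] had treated an infinite subfamily.

The best proof of that part known to me comes from [AM2, AMM]. There the contact Betti numbers are computed from the Ehrhart polynomial of the toric diagram, and their invariance rests on equivariant symplectic homology. For $Y^{p,q}$ these numbers determine $p$ and do not depend on $q$. See [AMR] for recent work on what they determine in general.

### What is new

**Theorem.** *Let $(p,q)$ and $(p',q')$ be coprime pairs with $0\le q<p$ and $0\le q'<p'$. Then $Y^{p,q}$ and $Y^{p',q'}$ are contactomorphic if and only if $(p,q)=(p',q')$.*

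None of the three theorems in the introduction of [BP] can be proved as printed. Their status is as follows, with numbering from the April 2012 arXiv version.

* **Theorem 3**, the classification announced in their abstract. Its "only if" part is contained in our theorem. Its "if" part is false for every $p\ge3$. The accompanying counts of Einstein metrics and maximal tori were deduced from the false part, and we make no claim about them.
* **Theorem 2** says that $\mathcal D_{p_1,p_2,l,l}$ depends only on $l$, $p_1+p_2$ and $\gcd(l,p_2-p_1)$. The pair $\mathcal D_{2,4,3,3}=Y^{3,1}$ and $\mathcal D_{1,5,3,3}=Y^{3,2}$ is a counterexample.
* **Theorem 1** says that $p_1+p_2$ is a contact invariant of $\mathcal D_{p_1,p_2,l,l}$. It needs a normalization such as $p_1+p_2\ge 2l$, which is imposed in [BP, §4.2], since exchanging coordinates identifies $\mathcal D_{1,1,2,2}$ with $\mathcal D_{2,2,1,1}$. Our theorem proves it when $c_1=0$. We do not treat the normalized statement when $c_1\neq0$.

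Section 6 locates the error in [BP].

### Method

Given a contactomorphism, we glue a filling of $Y^{p',q'}$ to a cap of $Y^{p,q}$. One associativity relation shows that the resulting manifold contains a family of spheres sweeping out a nonzero 4-dimensional class. A second relation determines the intersections of that class, and these remember $p\pm q$.

The only analytic input is genus-zero Gromov–Witten theory in dimension six, where it needs no virtual techniques. There are no Reeb orbits, index computations or orbifolds.

Capping a filling and studying spheres through the cap is an idea of Gromov, Eliashberg, Floer and McDuff [M]; see also [GN]. Equation (5) below is an instance of Batyrev's toric relation [Ba]. The choice of a class of least area is modelled on extremal rays, as in [R].

**Conventions.** Homology and cohomology have rational coefficients unless stated otherwise. On closed manifolds we identify them by Poincaré duality. Juxtaposition denotes the cup or cap product, and a dot denotes the numerical pairing.

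## 2. A filling and a cap

Fix coprime $0<q<p$ and put
$$a=p+q,\qquad b=p-q,\qquad Y=Y^{p,q}.$$
The extra case $Y^{1,0}$ is handled at the end of §5.

The manifold $Y$ is the quotient of $S^3\times S^3$ by a free circle action with weights $(b,a,-p,-p)$. So it is simply connected, and $H_2(Y;\mathbb Z)$ has a generator $\Gamma$ on which the line bundle of weight $k$ has degree $k$. In particular, the zero sets of the coordinates $z_1,z_3$ meet $\Gamma$ with multiplicities $b$ and $-p$.

The symplectization of $Y$ is the toric cone $(\mathbb C^4\setminus0)/\!/S^1$. It has moment coordinates $(x,y,t)$ given by
$$|z_1|^2=y,\qquad |z_2|^2=px+y,\qquad |z_3|^2=t,\qquad |z_4|^2=ax+2y-t .$$
Indeed, these four linear forms generate the integer lattice, and their only relation is the one given by the weights.

For small $\varepsilon>0$, apply symplectic cuts [L1] to reduce the moment cone to the following polytope $P$.

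| Inequality | Divisor |
|---|---|
| $jx+y\ge\varepsilon j(p-j)$, for $0\le j\le p$ | $S_j$ |
| $x\le 1$ | $D_1$ |
| $x\ge-1$ | $D_2$ |
| $y\le p+1$ | $D_0$ |
| $t\ge0$ | $H$ |
| $t\le ax+2y$ | $\bar H$ |

The first four rows define a polygon on which $ax+2y>0$. Its edges, in cyclic order, are
$$D_1,\ S_0,\ S_1,\ \dots,\ S_p,\ D_2,\ D_0 .$$
Consecutive normals form bases of $\mathbb Z^2$. Thus $P$ defines a smooth toric Kähler threefold $X$ [D], which is a bundle over $\mathbb P^1$ with fibre $H$. Each $S_j$ and each $D_i$ is a $\mathbb P^1$-bundle over $\mathbb P^1$. Two of these surfaces meet only if they are consecutive in the cyclic order, and then they meet transversally in a section of both.

The usual linear relations among toric divisors [F] are $\bar H=H$ and
$$D_0=\sum_j S_j+2H,\qquad D_1-D_2=\sum_j jS_j+aH. \tag{1}$$
The first Chern class is the sum of all the toric divisors, so
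$$c_1(X)=2D_0+D_1+D_2. \tag{2}$$

Call $S_1,\dots,S_{p-1}$ the *inner* surfaces. For $0<\varepsilon\ll\delta\ll1$, the hypersurface $\{ax+2y=\delta\}$ avoids all the cuts and is a contact-type copy of $Y$. It divides $X$ into two parts:

* a strong filling $W$, containing the inner surfaces;
* a cap $K$, containing $D_0\cup D_1\cup D_2$.

We have
$$S_0\cdot\Gamma=b,\qquad H\cdot\Gamma=-p. \tag{3}$$

The facets $S_0,S_p,H,\bar H$ lie in planes through the origin. Hence sliding along rays from the origin lifts to $X=(P\times T^3)/\!\sim$. Sliding inward deformation retracts $W$ onto the union of the inner surfaces. Sliding outward deformation retracts $K$ onto $D_1\cup D_0\cup D_2$. Both unions are chains of surfaces glued along spheres. By Mayer–Vietoris, $H_2(W)$ is spanned by classes in the inner surfaces, and $H_2(K)$ by classes in the $D_i$.

Put $R_1=D_1\cap S_0$ and $R_2=D_2\cap S_p$. Let $C$ be the class of a fibre of $D_0\to\mathbb P^1$.

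**Lemma 1 (the cap).**

(a) *A class in $H^2(K)$ that vanishes on each $D_i$ is zero. The restriction $H^2(K;\mathbb Z)\to H^2(Y;\mathbb Z)$ is onto.*

(b) *The fibres of $D_0$ have holomorphically trivial normal bundle in $X$, and $D_0\cdot C=0$, $D_1\cdot C=D_2\cdot C=1$. Every other irreducible curve in $D_0$ has positive intersection number with $D_0$.*

(c) *For $i=1,2$, the curve $R_i$ spans the orthogonal complement of $D_0\cap D_i$ in $H_2(D_i)$, and is the only irreducible curve in $D_i$ that misses $D_0$. Moreover $D_1\cdot R_1=a$ and $D_2\cdot R_2=b$.*

*Proof.* (a) The first claim follows from the description of $H_2(K)$. The second follows from (3) and $\gcd(b,p)=1$.

(b) By (1), $D_0|_{D_0}=2H|_{D_0}=2C$. This gives the intersection numbers with $D_0$. The normal bundle of a fibre is $\mathcal O(D_0\cdot C)\oplus\mathcal O(H\cdot C)=\mathcal O\oplus\mathcal O$. Both $D_1$ and $D_2$ meet $D_0$ in sections.

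(c) Evaluating the first relation of (1) on $R_1$ and $R_2$ gives $S_0\cdot R_1=S_p\cdot R_2=-2$. So $R_i$ has square $-2$ in $D_i$. It misses $D_0$, and $H_2(D_i)$ has rank two, so it spans the complement. Any irreducible curve in $D_i$ missing $D_0$ is therefore homologous to a positive multiple of $R_i$. It meets $R_i$ negatively, and hence equals $R_i$. Finally, the second relation gives $D_1\cdot R_1=a$ and $D_2\cdot R_2=2p-a=b$. ∎

Put $e_j=a-2j$, so that $e_0=a$, $e_p=-b$ and $|e_j|\le a$. For $1\le i\le p$, put $B_i=S_{i-1}\cap S_i\subset W$.

**Lemma 2 (the filling).**

(a) *In $H^2(W)$ we have $c_1(W)=0$ and $\sum_j e_jS_j=0$.*

(b) *We have $H\cdot B_i=1$, $\ S_{i-1}\cdot B_i=e_i$, $\ S_i\cdot B_i=-e_{i-1}$, and $S_j\cdot B_i=0$ for all other $j$.*

(c) *For each inner $S$, the map $H_2(S)\to H_2(W)$ is injective. If $u\in H^2(W)$ satisfies $uS=0$ in $H_2(W)$ for every inner $S$, then $u=0$.*

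*Proof.* The $D_i$ vanish on $W$, so (a) follows from (1) and (2). We also get $\sum S_j=-2H$ on $W$.

The curve $B_i$ is a section, and it misses $S_j$ for $j\ne i-1,i$. Evaluate $\sum S_j=-2H$ and $\sum e_jS_j=0$ on $B_i$. Since $e_{i-1}-e_i=2$, the solution of these two equations is (b).

For an inner $S_j$, the classes $S_{j-1}$ and $H$ restrict to a section and a fibre, which form a basis of $H^2(S_j)$. This proves injectivity. Hence $uS=0$ implies $u|_S=0$, and the last claim follows from the description of $H_2(W)$. ∎

## 3. The facts used about Gromov–Witten invariants

Let $(Z,\omega)$ be a closed connected symplectic 6-manifold. It is automatically semipositive, so its genus-zero three-point invariants $GW_A$ are defined by classical methods. Here $A\in H_2(Z;\mathbb Z)/\text{torsion}$. On classes of even degree, $GW_A$ is a symmetric trilinear form.

Define $(u*v)_A$ by
$$(u*v)_A\cdot w=GW_A(u,v,w).$$
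It has degree $\deg u+\deg v-2c_1(A)$, and $(u*v)_0=uv$.

Fix any $\omega$-tame almost complex structure $J$. A *$J$-curve* will mean a nonconstant connected stable $J$-holomorphic map of genus zero. We use the following standard facts ([RT]; [MS, Chapters 5 and 7, §11.1]).

**(G1) Associativity.** For $u,v,w$ of even degree, the finite sum $\sum_{A_1+A_2=A}\big((u*v)_{A_1}*w\big)_{A_2}$ is symmetric in $u,v,w$.

**(G2) Divisor axiom.** If $c_1(A)=1$, there is a class $\alpha_A\in H^2(Z)$ such that
$$GW_A(u,v,\eta)=(u\cdot A)(v\cdot A)(\alpha_A\cdot\eta)\qquad(u,v\in H^2,\ \eta\in H^4).$$
Geometrically, $\alpha_A$ is the cycle swept out by the spheres of class $A$.

**(G3) Gromov compactness.** If $A\neq0$ and $GW_A(u,v,w)\ne0$, then for any cycles dual to $u,v,w$, some $J$-curve of class $A$ meets all three. Only finitely many classes with area below a given bound contain $J$-curves.

**(G4) A regular sphere counts once.** Suppose that exactly one $J$-curve of class $A$ passes through some given point. Suppose also that it is an embedded sphere, that $J$ is integrable near it, and that its normal bundle is holomorphically trivial. Then $(u*v)_A=(u\cdot A)(v\cdot A)\in H^0(Z)$ for $u,v\in H^2(Z)$.

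## 4. What a contactomorphism forces

Primes denote the objects of §2 for a second coprime pair $0<q'<p'$.

**Proposition 3.** *Suppose $Y^{p,q}$ and $Y^{p',q'}$ are contactomorphic. Then there are classes $\sigma\in H^2(W')$ and $\Theta\in H_2(W')$, with $\Theta$ integer-valued on $H^2(W';\mathbb Z)$, such that $\sigma\cdot\Gamma'=\pm ab$ and, for every inner surface $S\subset W'$,*
$$\sigma S=-(S\cdot\Theta)\,\Theta,\qquad S\cdot\Theta\in a\mathbb Z. \tag{4}$$

*Proof.* **Step 1: gluing.** Complex conjugation is a contactomorphism of $Y$ that reverses the coorientation. So we may assume that the given contactomorphism preserves coorientations. Scale down the symplectic form of $W'$ and attach a collar from the symplectization. We can then glue to obtain a closed symplectic manifold
$$Z=W'\cup_Y K,\qquad \Gamma'=\pm\Gamma.$$

Since $H^1(Y)=0$, a class in $H^2(Z)$ is determined by its restrictions to $W'$ and $K$. Hence (2) and Lemma 2(a) give
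$$c_1(Z)=2D_0+D_1+D_2.$$
By Lemma 1(a) and Mayer–Vietoris, every class in $H^2(W';\mathbb Z)$ extends to an integral class on $Z$. In particular $H_2(W')$ injects into $H_2(Z)$.

**Step 2: curves near the $D_i$.** Choose a tame $J$ that equals the toric complex structure near $D_0\cup D_1\cup D_2$. A holomorphic sphere not contained in $D_i$ meets $D_i$ positively at every intersection point. Together with Lemma 1(b), this gives $D_0\cdot A\ge0$ for every $J$-curve of class $A$.

If $D_0\cdot A=0$, the same reasoning and Lemma 1(c) give two more conclusions.

* The image of the curve either is a single fibre of $D_0$ or misses $D_0$.
* For $i=1,2$ we have $D_i\cdot A\ge0$, with equality only if the curve misses $D_i$. Indeed, a nonconstant component inside $D_i$ covers $R_i$, and $D_i\cdot R_i>0$.

Say that $A$ has *type* $(r,s)$ if $D_0\cdot A=0$, $D_1\cdot A=r$ and $D_2\cdot A=s$. Then $c_1(A)=r+s$. In every nonzero term of (G1) for such an $A$, both $A_1$ and $A_2$ have types with nonnegative entries, by (G3).

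Let $A$ have type $(1,1)$ and let $u,v\in H^2(Z)$. Then $(u*v)_A$ has degree zero, so it is determined by $GW_A(u,v,\mathrm{pt})$. Put the point on $D_0$. By (G3) and (G4),
$$(u*v)_A=\begin{cases}(u\cdot C)(v\cdot C)&\text{if }A=C,\\ 0&\text{otherwise.}\end{cases} \tag{5}$$

**Step 3: some class $A$ of type $(1,0)$ has $\alpha_A\ne0$.** Suppose not. Let $S\subset W'$ be an inner surface; one exists because $p'\ge2$. Associativity in the class $C$ gives
$$\sum_{A_1+A_2=C}\big((D_1*D_2)_{A_1}*S\big)_{A_2}=\sum_{A_1+A_2=C}\big((D_1*S)_{A_1}*D_2\big)_{A_2}.$$
The surfaces $D_1,D_2,S$ are pairwise disjoint, so the terms with $A_1=0$ vanish.

A nonzero term on the left requires a curve of class $A_1$ meeting both $D_1$ and $D_2$. So $A_1$ has type $(1,1)$, and by (5) the left side equals $S$.

A nonzero term on the right requires a curve of class $A_1$ meeting $D_1$. So $A_1$ has type $(1,0)$ or $(1,1)$. Terms of the first type vanish by assumption and (G2). Terms of the second type vanish by (5), because $S\cdot C=0$.

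Hence $S=0$ in $H^2(Z)$. This is impossible, since $\int_S\omega^2>0$.

**Step 4: the class of least area.** By (G3), we can choose $A$ of least area among the classes of type $(1,0)$ with $\alpha_A\ne0$. Write $\alpha=\alpha_A$.

Apply (G1) in the class $A$ to $u,v,w\in H^2(Z)$. Consider a nonzero term with $A_1,A_2\neq0$. Both classes have positive area. One has type $(0,0)$, and the other has type $(1,0)$ and smaller area than $A$. By minimality and (G2), the term vanishes after all.

Only the terms with $A_1=0$ or $A_2=0$ remain. Their sum is
$$(uv*w)_A+(u*v)_A\,w=(\alpha\cdot uv)(w\cdot A)\,A+(u\cdot A)(v\cdot A)\,\alpha w,$$
and it is symmetric in $u,v,w$. Compare $(u,v,w)=(D_1,D_1,S)$ with $(D_1,S,D_1)$, where $S$ is any inner surface. Since $D_1S=0$ and $D_1\cdot A=1$, we obtain
$$\alpha S=(S\cdot A)\big(\alpha D_1-(\alpha\cdot D_1^2)\,A\big). \tag{6}$$

**Step 5: reading off the answer.** Curves of class $A$ miss $D_0\cup D_2$, by Step 2. We have $\alpha\cdot\eta=GW_A(D_1,D_1,\eta)$, so (G3) shows that $\alpha$ vanishes on $D_0$ and on $D_2$.

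By Lemma 1(c), $\alpha|_{D_1}=dR_1$ for some $d\in\mathbb Q$, and then $\alpha\cdot D_1^2=da$. Put $\Theta=R_1-aA$, an integral class in $Z$. Equation (6) and $S\cdot R_1=0$ give
$$\alpha S=d\,(S\cdot A)\,\Theta,\qquad S\cdot\Theta=-a\,(S\cdot A). \tag{7}$$

The classes $\alpha|_K$ and $dS_0|_K$ agree on each $D_i$, so they are equal by Lemma 1(a). Thus $\alpha\cdot\Gamma=db$ by (3).

If $d=0$, then $\alpha$ vanishes on $K$. It also vanishes on $W'$, by (7) and Lemma 2(c). This contradicts $\alpha\ne0$, so $d\neq0$.

Put $\sigma=(a/d)\,\alpha|_{W'}$. Then $\sigma\cdot\Gamma'=\pm ab$, and (7) gives (4). Since $\sigma\ne0$, Lemma 2(c) provides an inner $S$ with $\sigma S\neq0$. So $\Theta$ is a multiple of $\sigma S$ and lies in $H_2(W')$. It is integer-valued on $H^2(W';\mathbb Z)$ because those classes extend integrally to $Z$. ∎

## 5. Proof of the theorem

We first solve the equation in (4). The next lemma concerns a single filling, so we omit the primes.

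**Lemma 4.** *Let $p\ge3$. Suppose that $0\neq\sigma\in H^2(W)$ and $\Theta\in H_2(W)$ satisfy $\sigma S=-(S\cdot\Theta)\Theta$ for every inner $S$. Put $m=H\cdot\Theta$. Then $\Theta=mB_i$ for some $i$, and $\sigma\cdot\Gamma=m^2ab$.*

*Proof.* If $S$ is inner and $S\cdot\Theta\ne0$, then $\Theta$ is a multiple of $\sigma S$, so it lies in $H_2(S)$. By Lemma 2(c), this happens for some inner $S_j$.

We claim that $S_{j-1}\cdot\Theta=0$ or $S_{j+1}\cdot\Theta=0$. Since $p\ge3$, one of these two neighbours is inner. If it pairs nontrivially with $\Theta$, then $\Theta$ is represented inside it. The other neighbour is disjoint from it, and so pairs trivially with $\Theta$. This proves the claim.

On the two-dimensional space $H_2(S_j)$, the kernel of $S_{j+1}$ is spanned by $B_j$, and the kernel of $S_{j-1}$ is spanned by $B_{j+1}$. Hence $\Theta$ is a multiple of some $B_i$. The multiple is $m$, because $H\cdot B_i=1$.

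Using Lemma 2(a), define
$$\tau=\sum_{k<i}e_kS_k=-\sum_{k\ge i}e_kS_k\in H^2(W).$$
Let $S_k$ be inner. Compute $\tau S_k$ with the first expression if $k\ge i$, and with the second if $k<i$. The result is $e_{i-1}B_i$ for $k=i$, it is $-e_iB_i$ for $k=i-1$, and it is zero otherwise. By Lemma 2(b), in all cases
$$\tau S_k=-(S_k\cdot B_i)B_i.$$
Thus $\sigma=m^2\tau$ by Lemma 2(c). The inner surfaces miss $Y$, so $\tau\cdot\Gamma=e_0\,S_0\cdot\Gamma=ab$. ∎

*Proof of the theorem.* Suppose $Y^{p,q}\cong Y^{p',q'}$, and assume first that $q,q'>0$. If $p=p'=2$, then $q=q'=1$. Otherwise we may assume $p'\ge3$.

Apply Proposition 3, and then Lemma 4 in $W'$. We get $\Theta=mB_i'$, where $m=H'\cdot\Theta$ is an integer, and
$$ab=m^2a'b'. \tag{8}$$
Some inner $S$ has $S\cdot\Theta\ne0$. This number is divisible by $a$, by (4). Its absolute value is at most $|m|a'$, by Lemma 2(b). Hence
$$a\le|m|\,a'. \tag{9}$$

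Now $a'b'=p'^2-q'^2\ge5$, whereas $ab=3$ for $(p,q)=(2,1)$. So (8) forces $p\ge3$, and we may also exchange the roles of the two manifolds.

Equation (8) and its counterpart give $ab=a'b'$, with $|m|=1$ in both directions. Inequality (9) and its counterpart then give $a=a'$. Therefore $b=b'$, and $(p,q)=(p',q')$. This proves the theorem in the usual range $0<q<p$.

It remains to distinguish $Y^{1,0}$, where $a=b=1$, from the others. Define $P$ as before, and cut off its vertex at the origin by $x+2y\ge\varepsilon$. The result is smooth and the new divisor misses $K$. So (1)–(3) hold on $K$, and Lemma 1 and Proposition 3 hold for this cap with the same proofs. If $p'\ge3$, equation (8) is impossible.

If $(p',q')=(2,1)$, the only inner surface is $S_1'$. In it, $B_1'$ and $B_2'$ are disjoint and have squares $1$ and $-1$. Lemma 2(b) and (3) give $\Gamma'=B_1'-3B_2'$. They also give $\Theta=rB_1'+sB_2'$, where $r=S_0'\cdot\Theta$ and $s=-S_2'\cdot\Theta$ are integers, and $S_1'\cdot\Theta=-(3r+s)$. So (4) yields
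$$\pm1=\sigma\cdot\Gamma'=(3r+s)(r+3s)\equiv3(3r+s)^2\pmod 8,$$
which is impossible. ∎

## 6. Where the earlier argument fails

Boyer and Pati present $Y^{p,q}$ as a circle orbibundle over a Hirzebruch surface $\mathbb F_n$. Here $n=2q$ for odd $p$ and $n=q$ for even $p$. For $p\ge3$, the orbifold locus consists of two sections, with self-intersection numbers $n$ and $-n$.

To compare different values of $q$, they use Karshon's symplectomorphism $\mathbb F_n\to\mathbb F_{n'}$ [K]. Their Lemma 4.14 asserts that it carries these two sections to the corresponding sections of $\mathbb F_{n'}$. This is what is needed to lift it to the orbibundles.

A symplectomorphism preserves self-intersection numbers, so the assertion fails whenever $n\ne n'$. The objection does not affect Lerman's equivalences [L2], where there is no orbifold locus to preserve.
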